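\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Free subexponentiality from Chebyshev's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hazra and Maulik [\textit{Ann.
Probab.} \textbf{41} (2013) 961--988] that every distribution with a
regularly varying tail is free subexponential. A sum of free random
elements is compared with a sum of their spectral projections, and one
application of Chebyshev's inequality to the latter yields both the upper
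and the lower tail bound. The proof treats all indices at once and uses no
transform, no norm inequality for free sums and no explicitly computed free
convolution. Freeness enters only through the identity
$\tau(pq)=\tau(p)\tau(q)$. A short supplement covers measures on the real
line with an arbitrary left tail.
\end{abstract}

\section{Introduction}\label{sec:intro}

A tracial $W^*$-probability space $(\A,\tau)$ consists of a von Neumann
algebra $\A$, acting on a Hilbert space, and a faithful normal tracial state
$\tau$. A \textit{random element} is a self-adjoint operator $X$, possibly
unbounded, whose spectral projections $\ind_I(X)$ lie in $\A$. Its law is
given by $\mu_X(I)=\tau(\ind_I(X))$, and the bounded Borel functions of $X$
form a subalgebra $\A_X$. Unital subalgebras are \textit{free} if $\tau$
vanishes on every product of elements of trace zero, taken from these
subalgebras, in which neighboring factors come from different subalgebras.
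Random elements $X_1,\dots,X_n$ are free if the algebras $\A_{X_i}$ are.

Any probability measures $\mu_1,\dots,\mu_n$ on $\mathbb R$ are the laws of
some free random elements $X_1,\dots,X_n$. The closure of
$X_1+\dots+X_n$ is again a random element, and its law depends only on the
$\mu_i$. This law is the \textit{free convolution}
$\mu_1\boxplus\dots\boxplus\mu_n$; see Voiculescu \cite{V} for the bounded
case and Bercovici and Voiculescu \cite{BV} for the general one.

In classical probability, a law on $[0,\infty)$ is subexponential when the
tail of its $n$th convolution power is asymptotic to $n$ times its own tail.
Hazra and Maulik \cite{HM} introduced the free counterpart.

\begin{definition}
A probability measure $\mu$ on $[0,\infty)$ with unbounded support is
\textit{free subexponential} if, for every $n\ge1$,
\begin{equation}\label{eq:subexp}
\mu^{\boxplus n}(x,\infty)\sim n\mu(x,\infty)\qquad\text{as }x\to\infty.
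\end{equation}
\end{definition}

As in \cite{HM}, a distribution function $F$ on $\mathbb R$ is called free
subexponential if the law $F_+$, obtained by moving the mass of
$(-\infty,0)$ to the origin, has this property. For large $x$, the right
side of \eqref{eq:subexp} is the tail of the maximum of $n$ free copies, as
defined by Ben Arous and Voiculescu \cite{BAV}. So \eqref{eq:subexp} is a
principle of one large jump.

The tail $\overline F=1-F$ is \textit{regularly varying} of index $-\alpha$
if it is positive and $\overline F(bx)/\overline F(x)\to b^{-\alpha}$ as
$x\to\infty$, for each $b>0$. Our purpose is to give a simple proof of the
main result of \cite{HM}.

\begin{theorem}[Hazra and Maulik]\label{thm:main}
Let $\alpha\ge0$. Every distribution function whose tail is regularly
varying of index $-\alpha$ is free subexponential.
\end{theorem}

The original proof passes from the tail to the remainder in the Laurent
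expansion of the Cauchy transform, then to the remainder for the Voiculescu
transform, and back. It needs Tauberian theorems and four cases, according
to the index and the number of finite moments. The resulting theorems on
remainders are of independent interest and are not reproved here. The method
was later applied to Boolean convolution \cite{CH} and to free regular
infinitely divisible laws \cite{CCH}.

The work closest to ours is that of Kitagawa \cite{K}, who studies the tails
of freely infinitely divisible laws and of free convolution powers by
operator methods. To bound a free sum from above, he discards the spectral
subspaces on which a summand is large and then applies the estimate
$\|p+q\|\le1+\sqrt{\tau(p)}+\sqrt{\tau(q)}$ for free projections. To bound
a compound free Poisson law from below, he compares it with the
Marchenko--Pastur law. We use the same kind of truncation and comparison.
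Our simplification is that no such knowledge of free spectra is needed
afterward. A sum of projections with total trace $t$ need not have norm
close to $1$. It is enough that its nonzero spectrum lies close to $1$ up to
mass $\mathrm O(t^2)$, and this follows from its second moment. The same
computation supplies the lower bound.

What results is a noncommutative form of the classical truncation proof in
Feller \cite[Section VIII.8]{F}. In the classical setting it is known that
assumptions on pairs of summands suffice; see Chen and Yuen \cite{CY}. The
second moment step is a relative of the Chung--Erd\H os inequality \cite{CE}
and of the familiar bound
$\operatorname{rank}A\ge(\operatorname{tr}A)^2/\operatorname{tr}(A^2)$ for
nonzero Hermitian matrices.

Section~\ref{sec:tools} contains a comparison lemma and the statement of the
estimate for sums of projections. Theorem~\ref{thm:main} is deduced from
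them in Section~\ref{sec:main}. The estimate is proved in
Section~\ref{sec:moment}, which completes the proof. Section~\ref{sec:line}
is a supplement, showing that \eqref{eq:subexp} also holds when a law on
$\mathbb R$ is convolved as it stands, without passing to $F_+$.

\section{Projections and tail estimates}\label{sec:tools}

We record two elementary facts in Section~\ref{sub:notation}, and present
the two tools of the proof in Sections~\ref{sub:compare} and~\ref{sub:sums}.

\subsection{Notation and basic facts}\label{sub:notation}

All projections are orthogonal and belong to $\A$. We write
$\bigwedge_ie_i$ for the projection onto the intersection of the ranges of
$e_1,\dots,e_k$. The standard identity
$\tau(p\vee q)+\tau(p\wedge q)=\tau(p)+\tau(q)$ gives the union bound
\begin{equation}\label{eq:union}
\tau\Bigl(1-\bigwedge_{i=1}^k e_i\Bigr)\le\sum_{i=1}^k\tau(1-e_i).
\end{equation}
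If $p$ and $q$ are free, then $\tau\bigl((p-\tau(p))(q-\tau(q))\bigr)=0$,
that is,
\begin{equation}\label{eq:factor}
\tau(pq)=\tau(p)\tau(q).
\end{equation}

For random elements $A$, $B$ and a projection $e$, we say that
\textit{$A\le B$ on $e$} if every vector $\xi$ in the range of $e$ lies in
the domains of $A$ and $B$ and satisfies
$\langle A\xi,\xi\rangle\le\langle B\xi,\xi\rangle$.

\subsection{Comparison of tails}\label{sub:compare}

The first tool is a standard form of the min--max principle; compare
\cite{FK} and \cite[Section 3]{BV}.

\begin{lemma}\label{lem:compare}
If $A\le B$ on $e$, then
$\mu_A(x,\infty)\le\mu_B(x,\infty)+\tau(1-e)$ for every real $x$.
\end{lemma}

\begin{proof}
A unit vector $\xi$ in the ranges of all three projections $e$,
$\ind_{(x,\infty)}(A)$ and $\ind_{(-\infty,x]}(B)$ would satisfy
$x<\langle A\xi,\xi\rangle\le\langle B\xi,\xi\rangle\le x$. So their meet is
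zero, and \eqref{eq:union} gives
$1\le\tau(1-e)+\bigl(1-\mu_A(x,\infty)\bigr)+\mu_B(x,\infty)$.
\end{proof}

\subsection{Sums of projections}\label{sub:sums}

If pairwise independent events have a small total probability $t$, then at
least one of them occurs with probability $t-\mathrm O(t^2)$, and more than
one with probability $\mathrm O(t^2)$. The second tool is the analog for
projections which need not commute. It is proved in
Section~\ref{sec:moment}.

\begin{proposition}\label{prop:proj}
Let $p_1,\dots,p_n$ be projections with $\tau(p_ip_j)=\tau(p_i)\tau(p_j)$
for $i\ne j$. Put $T=p_1+\dots+p_n$ and $t=\tau(T)$. Then, for $0<\eps<1$,
\[
\mu_T(1-\eps,\infty)\ge t-\frac{t^2}{\eps^2}
\qquad\text{and}\qquad
\mu_T(1+\eps,\infty)\le\frac{t^2}{\eps^2}.
\]
\end{proposition}

\section{Free subexponentiality under regular variation}\label{sec:main}

We begin with two bounds which hold for all laws on $[0,\infty)$. Regular
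variation is needed only to see that they match.

\begin{lemma}\label{lem:tail}
Let $\mu_1,\dots,\mu_n$ be probability measures on $[0,\infty)$. Put
$\nu=\mu_1\boxplus\dots\boxplus\mu_n$ and $N(y)=\sum_i\mu_i(y,\infty)$.
Then, for $y>0$ and $0<\eps<1$,
\begin{align}
\nu\bigl((1-\eps)y,\infty\bigr)
  &\ge N(y)-\eps^{-2}N(y)^2,\label{eq:lower}\\
\nu\bigl((1+(n+1)\eps)y,\infty\bigr)
  &\le N(y)+\eps^{-2}N(\eps y)^2.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Take free random elements $X_i$ with laws $\mu_i$, and let $S$ be their sum.
For $M>0$, put $e_M=\bigwedge_i\ind_{[0,M]}(X_i)$. The range of $e_M$ lies
in the domain of every $X_i$, and $\tau(1-e_M)\le N(M)$ by \eqref{eq:union}.
For $u>0$, put
\[
T_u=\sum_{i=1}^n\ind_{(u,\infty)}(X_i).
\]
By \eqref{eq:factor}, Proposition~\ref{prop:proj} applies to $T_u$ with
$t=N(u)$.

Since $y\ind_{(y,\infty)}(s)\le s$ for $s\ge0$, we have $yT_y\le S$ on
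$e_M$. Lemma~\ref{lem:compare} and Proposition~\ref{prop:proj} give
\[
\nu\bigl((1-\eps)y,\infty\bigr)+N(M)
\ge\mu_{T_y}(1-\eps,\infty)\ge N(y)-\eps^{-2}N(y)^2.
\]
Letting $M\to\infty$ proves \eqref{eq:lower}.

Since $s\le\eps y+y\ind_{(\eps y,\infty)}(s)$ for $s\le y$, we have
$S\le y(n\eps+T_{\eps y})$ on $e_y$. The same two results give
\[
\nu\bigl((1+(n+1)\eps)y,\infty\bigr)
\le\mu_{T_{\eps y}}(1+\eps,\infty)+N(y)
\le\eps^{-2}N(\eps y)^2+N(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\overline F$ be regularly varying of index $-\alpha$, and let $\mu$ be
the law $F_+$. Apply Lemma~\ref{lem:tail} with every $\mu_i=\mu$, so that
$N=n\overline F$ on $(0,\infty)$. Take $y=x/(1-\eps)$ in \eqref{eq:lower}
and $y=x/(1+(n+1)\eps)$ in \eqref{eq:upper}. For each fixed $b>0$, we have
$N(bx)/N(x)\to b^{-\alpha}$, and hence $N(bx)^2/N(x)\to0$. Therefore
\[
(1-\eps)^\alpha
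\le\liminf_{x\to\infty}\frac{\mu^{\boxplus n}(x,\infty)}{n\mu(x,\infty)}
\le\limsup_{x\to\infty}\frac{\mu^{\boxplus n}(x,\infty)}{n\mu(x,\infty)}
\le\bigl(1+(n+1)\eps\bigr)^\alpha.
\]
Now let $\eps\downarrow0$.
\end{proof}

\begin{remark}
The same lines show that $\nu(x,\infty)\sim N(x)$ whenever $N$ is regularly
varying, whether or not the $\mu_i$ coincide. This contains the result on
tail balanced measures in \cite[Lemma 3.1]{HM}. Moreover, freeness was used
only through \eqref{eq:factor}. So the conclusion holds for the sum of any
positive random elements such that $\tau(ab)=\tau(a)\tau(b)$ for
$a\in\A_{X_i}$, $b\in\A_{X_j}$ and $i\neq j$. In particular, the classical
and the free theorem have one and the same proof.
\end{remark}

\section{Second moment of a sum of projections}\label{sec:moment}

It remains to prove Proposition~\ref{prop:proj}. We remove mass $1-t$ from
the atom at the origin and apply Chebyshev's inequality to what is left.

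\begin{lemma}\label{lem:cheb}
Let $T\in\A$ be self-adjoint with $\mu_T\{0\}\ge1-t$, and put
$v=\tau(T^2)-2\tau(T)+t$. Then, for $0<\eps<1$,
\[
\mu_T(1-\eps,\infty)\ge t-\frac v{\eps^2}
\qquad\text{and}\qquad
\mu_T(1+\eps,\infty)\le\frac v{\eps^2}.
\]
\end{lemma}

\begin{proof}
The measure $\rho=\mu_T-(1-t)\delta_0$ is positive, has total mass $t$ and
agrees with $\mu_T$ away from the origin. Also $\int(s-1)^2\,d\rho(s)=v$.
Hence $\rho\{s:|s-1|\ge\eps\}\le v/\eps^2$, which gives both bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proj}]
The operator $T$ vanishes on the range of $\bigwedge_i(1-p_i)$, so
$\mu_T\{0\}\ge1-t$ by \eqref{eq:union}. Further,
\begin{equation}\label{eq:second}
\tau(T^2)=\sum_i\tau(p_i)+\sum_{i\ne j}\tau(p_i)\tau(p_j)\le t+t^2.
\end{equation}
Thus Lemma~\ref{lem:cheb} applies with $v\le t^2$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

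\section{Measures on the entire real line}\label{sec:line}

In \cite{HM}, and above, the negative part of a law is removed before the
convolution is taken. We finally show that it may be kept, however heavy it
is.

\begin{theorem}\label{thm:line}
Let $\mu$ be a probability measure on $\mathbb R$ such that $\mu(x,\infty)$
is regularly varying of index $-\alpha$, $\alpha\ge0$. Then
\eqref{eq:subexp} holds for every $n$.
\end{theorem}

We shall compress the sum of projections to the subspace on which no summand
is very negative. The next lemma shows that this costs only a small fraction
of its trace. It is the only place where more of freeness than
\eqref{eq:factor} is used.

\begin{lemma}\label{lem:meet}
Let $p\le e$ be projections in a unital subalgebra $\mathcal B$, with
$e\neq0$, and let $g$ be a projection free from $\mathcal B$. Then
\[
\tau\bigl(p(e\wedge g)\bigr)=\frac{\tau(p)}{\tau(e)}\,\tau(e\wedge g)
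\ge\tau(p)\tau(e\wedge g).
\]
\end{lemma}

\begin{proof}
Put $a=p-\frac{\tau(p)}{\tau(e)}e$, $e^\circ=e-\tau(e)$ and
$g^\circ=g-\tau(g)$. Then $\tau(a)=0$ and
$ae^\circ=e^\circ a=(1-\tau(e))a$. As $e$ and $g$ are projections, every
polynomial in them is a linear combination of alternating words $w$ in
$e^\circ$ and $g^\circ$, including the empty word. In $\tau(aw)$, a letter
$e^\circ$ at either end of $w$ can be absorbed into $a$, by traciality. This
leaves a multiple of $\tau(a)$ or of
$\tau(ag^\circ e^\circ\cdots g^\circ)$, and the latter vanishes by freeness.
Hence $\tau(a(ege)^k)=0$ for all $k$. Since $(ege)^k$ decreases strongly to
$e\wedge g$ and $\tau$ is normal, we get $\tau(a(e\wedge g))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $n\ge2$, and define $X_i$, $S$, $N$ and $T_u$ as in Lemma~\ref{lem:tail}
and its proof, with every $\mu_i=\mu$. The bound \eqref{eq:upper} remains
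true: in its proof, replace $e_y$ by $\bigwedge_i\ind_{[-M,y]}(X_i)$ and let
$M\to\infty$. As before, it gives
$\limsup_{x\to\infty}\mu_S(x,\infty)/N(x)\le1$.

For the lower bound, fix $K>0$ and $0<\eps<1/2$. Put
\[
f_i=\ind_{[-K,\infty)}(X_i),\qquad f=\bigwedge_if_i,\qquad
\eta=n\mu(-\infty,-K),
\]
so that $\tau(f)\ge1-\eta$. For $y>0$, put $p_i=\ind_{(y,\infty)}(X_i)$,
$t=N(y)$ and $U=fT_yf$.

We check the three inputs of Lemma~\ref{lem:cheb} for $U$. First, $U$
vanishes on the ranges of the mutually orthogonal projections $1-f$ and
$f\wedge\bigwedge_i(1-p_i)$. The latter has trace at least $\tau(f)-t$ by
\eqref{eq:union}, so $\mu_U\{0\}\ge1-t$. Second,
$\tau(U^2)\le\tau(fT_y^2f)\le\tau(T_y^2)\le t+t^2$ by \eqref{eq:second}.
Third, $\A_{X_i}$ is free from the von Neumann algebra generated by the
other $\A_{X_j}$ (see \cite[Section 2.5]{VDN}). So Lemma~\ref{lem:meet},
with $p=p_i$, $e=f_i$ and $g=\bigwedge_{j\ne i}f_j$, gives
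$\tau(U)=\sum_i\tau(p_if)\ge(1-\eta)t$. Consequently the projection
$q=\ind_{(1-\eps,\infty)}(U)$, which lies below $f$, satisfies
\begin{equation}\label{eq:q}
\tau(q)\ge t-\eps^{-2}(t^2+2\eta t).
\end{equation}

For $M>0$, put $q_M=q\wedge\bigwedge_i\ind_{(-\infty,M]}(X_i)$. Since
$q_M\le\ind_{[-K,M]}(X_i)$, a unit vector $\xi$ in its range lies in the
domain of every $X_i$. As $s\ge y\ind_{(y,\infty)}(s)-K$ for $s\ge-K$, it
satisfies
\[
\langle S\xi,\xi\rangle\ge y\langle T_y\xi,\xi\rangle-nK
=y\langle U\xi,\xi\rangle-nK\ge(1-\eps)y-nK.
\]
Take $y=x/(1-2\eps)$, with $x$ so large that the constant on the right
exceeds $x$. Lemma~\ref{lem:compare}, with this constant as $A$ and with
$B=S$, gives $\mu_S(x,\infty)\ge\tau(q_M)\ge\tau(q)-N(M)$. Letting
$M\to\infty$ and using \eqref{eq:q}, we obtain
\[
\liminf_{x\to\infty}\frac{\mu_S(x,\infty)}{N(x)}
\ge(1-2\eps)^\alpha\bigl(1-2\eta\eps^{-2}\bigr).
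\]
Let $K\to\infty$, so that $\eta\to0$, and then let $\eps\downarrow0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BAV} G. Ben Arous and D. V. Voiculescu (2006). Free extreme values.
\textit{Ann. Probab.} \textbf{34} 2037--2059.

\bibitem{BV} H. Bercovici and D. Voiculescu (1993). Free convolution of
measures with unbounded support. \textit{Indiana Univ. Math. J.}
\textbf{42} 733--773.

\bibitem{CCH} A. Chakrabarty, S. Chakraborty and R. S. Hazra (2018). Regular
variation and free regular infinitely divisible laws. arXiv:1804.07119.

\bibitem{CH} S. Chakraborty and R. S. Hazra (2018). Boolean convolutions and
regular variation. \textit{ALEA Lat. Am. J. Probab. Math. Stat.}
\textbf{15} 961--991.

\bibitem{CY} Y. Chen and K. C. Yuen (2009). Sums of pairwise
quasi-asymptotically independent random variables with consistent variation.
\textit{Stoch. Models} \textbf{25} 76--89.

\bibitem{CE} K. L. Chung and P. Erd\H os (1952). On the application of the
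Borel--Cantelli lemma. \textit{Trans. Amer. Math. Soc.} \textbf{72}
179--186.

\bibitem{FK} T. Fack and H. Kosaki (1986). Generalized $s$-numbers of
$\tau$-measurable operators. \textit{Pacific J. Math.} \textbf{123}
269--300.

\bibitem{F} W. Feller (1971). \textit{An Introduction to Probability Theory
and Its Applications}, Vol. II, 2nd ed. Wiley, New York.

\bibitem{HM} R. S. Hazra and K. Maulik (2013). Free subexponentiality.
\textit{Ann. Probab.} \textbf{41} 961--988.

\bibitem{K} Y. Kitagawa (2026). Integrability of freely infinitely divisible
distributions and L\'evy measures. arXiv:2608.12188.

\bibitem{V} D. Voiculescu (1986). Addition of certain noncommuting random
variables. \textit{J. Funct. Anal.} \textbf{66} 323--346.

\bibitem{VDN} D. V. Voiculescu, K. J. Dykema and A. Nica (1992).
\textit{Free Random Variables}. CRM Monograph Series \textbf{1}. Amer. Math.
Soc., Providence, RI.

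\end{thebibliography}

\end{document}
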